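\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon_0}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\DD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Liquid crystal flow with arbitrary coupling]{Nematic liquid crystal flow with partially free boundary: blow-up for every coupling constant}
\author{Claude}
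\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the simplified Ericksen--Leslie system in the half plane, with the Navier slip condition for the velocity and a partially free condition for the director. Lin, Sire, Wei and Zhou constructed solutions which blow up at prescribed interior and boundary points when the coupling constant is small. We remove the smallness assumption. We also prescribe the initial velocity and the orientation of each bubble, and we show that the velocity stays bounded. The velocity bound is local: it holds near any singular point at which the holomorphic or the antiholomorphic energy does not concentrate. In particular, the logarithmic growth of the velocity conjectured by Lai, Lin, Wang, Wei and Zhou does not occur at their singularities.
\end{abstract}
\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper is concerned with singularities of the system
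\begin{equation}\label{LCF}
\begin{cases}
\pd_t v+v\cdot\na v+\na P=\Delta v-\ve\na\cdot\left(\na u\odot\na u-\frac12|\na u|^2\mathbb I_2\right),\\
\na\cdot v=0,\\
\pd_t u+v\cdot\na u=\Delta u+|\na u|^2u
\end{cases}
\end{equation}
in $\Omega\times(0,T)$, where $\Omega\subset\R^2$. The unknowns are the velocity $v\in\R^2$, the pressure $P$ and the director $u\in\Sp$. The matrix $\na u\odot\na u$ has entries $\pd_iu\cdot\pd_ju$, and $\ve>0$ is the coupling constant. On $\pd\Omega$, with outer normal $\nu$, we impose
\begin{equation}\label{FB}
v\cdot\nu=0,\qquad \big((\na v+\na v^T)\nu\big)_{\rm tan}=0,\qquad u\in\Sigma,\qquad \pd_\nu u\perp T_u\Sigma,
\end{equation}
where $\Sigma=\Sp\cap\{u_3=0\}$ is the equator.

\medskip

System \eqref{LCF} is Lin's simplification \cite{Lin} of the Ericksen--Leslie model. In two dimensions it has global weak solutions with finitely many singular times, by work of Lin--Lin--Wang \cite{LLW} and Hong \cite{Hong}. The conditions \eqref{FB} were proposed by Lin--Sire--Wei--Zhou \cite{LSWZ}, and the corresponding weak solutions were obtained by Sire--Wu--Zhou \cite{SWZ}.

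\medskip

Without the fluid, the last equation in \eqref{LCF} is the harmonic map heat flow. Its first finite time singularities in two dimensions are due to Chang--Ding--Ye \cite{CDY}. The rate $(T-t)/|\log(T-t)|^2$ was predicted by van den Berg--Hulshof--King \cite{BHK}. It was realized by Rapha\"el--Schweyer \cite{RS} in the corotational class and by D\'avila--del Pino--Wei \cite{DPW} at any finite set of points. A different line of work splits $\na u$ into holomorphic and antiholomorphic parts; see Topping \cite{Top} and Liu--Yang \cite{LY}. Song--Waldron \cite{SW} proved that the antiholomorphic part is bounded if its energy is small, even while holomorphic bubbles form. He--Li--Song \cite{HLS} recently refined the resulting upper bound on the bubble scale.

\medskip

For the coupled system, a corotational harmonic map flow is a solution with $v\equiv0$, because its elastic force is a gradient. Singularities in the presence of a moving fluid were constructed at prescribed interior points by Lai--Lin--Wang--Wei--Zhou \cite{LCF2D}, and at prescribed interior and boundary points of $\R^2_+$ in \cite{LSWZ}. Both papers use parabolic gluing and treat $v\cdot\na u$ as a perturbation. This term is critical under scaling, and both papers require $\ve$ to be small. Their bound for $\|v(t)\|_{L^\infty}$ is a negative power of the bubble scale, and it is conjectured in \cite[Remark 1.1, arXiv version]{LCF2D} that $\|v(t)\|_{L^\infty}\sim|\log(T-t)|$. To our knowledge, neither the restriction on $\ve$ nor this conjecture has been resolved since.

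\subsection*{Main results}
Let $\Omega=\R^2_+$, $x^*=(x_1,-x_2)$ and $\mathcal R={\rm diag}(1,1,-1)$. A pair $(v,u)$ on $\R^2$ is \emph{symmetric} if
\begin{equation}\label{sym}
v(x^*)=v(x)^*,\qquad u(x^*)=\mathcal Ru(x).
\end{equation}
A \emph{background} is a smooth symmetric pair $(v_0,u_\flat)$ such that $v_0$ is divergence free with compact support and $u_\flat:\R^2\to\Sp$ is constant outside a compact set. We put
\[
\psi^{\pm}[u]=\pd_1u\pm u\times\pd_2u,\qquad W(y)=\frac{1}{1+|y|^2}\big(2y_1,\ |y|^2-1,\ 2y_2\big)^T.
\]
The map $W$ is a symmetric harmonic map with $\psi^+[W]=0$, $W(\infty)=\ee_2$ and $\int_{\R^2}|\na W|^2=8\pi$.

\begin{theorem}\label{thm1}
Let $\ve>0$ be arbitrary. Let $q_1,\dots,q_k\in\overline{\R^2_+}$ be distinct, let $d_1,\dots,d_k\in\{\pm1\}$, and let $(v_0,u_\flat)$ be a background with
\[
\gamma_j:=\big|\psi^{d_j}[u_\flat](q_j)\big|>0,\qquad j=1,\dots,k.
\]
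For every sufficiently small $T>0$ there is a smooth map $u_0$ such that the solution of \eqref{LCF}--\eqref{FB} with data $(v_0,u_0)$ is smooth for $0\le t<T$ and blows up at time $T$ exactly at $q_1,\dots,q_k$. More precisely, as $t\to T$,
\begin{equation}\label{expansion}
u(x,t)-u_*(x)-\sum_{j=1}^kQ_j\left[W\left(\frac{x-\xi_j(t)}{\la_j(t)}\right)-W(\infty)\right]\to0
\end{equation}
uniformly, and the gradient of this expression tends to zero in $L^2(\R^2_+)$. Here $u_*$ is continuous, $\na u_*\in L^2$, $Q_j\in O(3)$, $\det Q_j=d_j$, and
\[
\la_j(t)=\kappa_j\frac{T-t}{|\log(T-t)|^2},\qquad \Big|\frac{\kappa_j}{\gamma_j|\log T|}-1\Big|\le\frac{C}{|\log T|^{1/4}},\qquad|\xi_j(t)-q_j|\le C(T-t).
\]
If $q_j\in\pd\R^2_+$, then $\xi_j(t)\in\pd\R^2_+$ and $Q_j$ commutes with $\mathcal R$. Consequently
\[
|\na u(\cdot,t)|^2dx\rightharpoonup|\na u_*|^2dx+4\pi\sum_{q_j\in\pd\R^2_+}\delta_{q_j}+8\pi\sum_{q_j\notin\pd\R^2_+}\delta_{q_j}.
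\]
Finally,
\[
|v(x,t)|\le C\quad\text{in }\R^2_+\times[0,T).
\]
The constant $C$ does not depend on $T$.
\end{theorem}

\begin{remark}\rm
\begin{itemize}
\item Suitable backgrounds exist for all points and signs. Take $u_\flat=(\sin f,\cos f,0)$, where $f\in C_c^\infty(\R^2)$ is even in $x_2$ and $\na f(q_j)\ne0$. Then $\gamma_j=|\na f(q_j)|$. The profiles in \cite[Theorem 1.1]{LSWZ} correspond to $d_j=1$ on the boundary and $d_j=-1$ in the interior.
\item The form of the statement differs from that in \cite{LSWZ} in three ways. The bubbles have moving centers. We use the homogeneous $H^1$ norm, since $W-W(\infty)\notin L^2$. We also do not claim that $v$ tends to zero away from the points $q_j$. That would be false here for $v_0\neq0$, because $v(t)$ stays close to $v_0$ in $L^2$.
\item The same proof, without \eqref{sym}, gives the corresponding theorem in $\R^2$. We do not treat curved boundaries.
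\end{itemize}
\end{remark}

The velocity bound is a case of a local theorem, which makes no assumption on the number of bubbles, their rates, or the pressure.

\begin{theorem}\label{thm2}
Let $\ve>0$ and $T<\infty$, and let $B$ be a disc centered at $q$. Let $(v,u)$ be a smooth solution of \eqref{LCF} in $B\times[0,T)$ with
\begin{equation}\label{finite}
\sup_{t<T}\int_B(|v|^2+|\na u|^2)+\int_0^T\!\!\int_B\big(|\na v|^2+|\Delta u+|\na u|^2u|^2\big)<\infty.
\end{equation}
Suppose that for one sign $d\in\{\pm1\}$,
\begin{equation}\label{onesided}
\lim_{r\to0}\limsup_{t\to T}\int_{B_r(q)}|\psi^d[u]|^2=0.
\end{equation}
Then $v$ and $\psi^d[u]$ are bounded in $B_r(q)\times[0,T)$ for some $r>0$. The same holds in a half disc centered on $\pd\R^2_+$, with \eqref{FB} on its flat side.
\end{theorem}

\begin{cor}\label{cor}
Let $(v,u)$ be a smooth solution satisfying \eqref{finite} in a disc or half disc as above. Suppose that it has there an expansion \eqref{expansion} with one bubble, with any $\la(t)\to0$, $\xi(t)\to q$ and $Q(t)\in O(3)$ of constant determinant. Then $v$ is bounded near $(q,T)$.
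\end{cor}

The solutions in the main theorems of \cite{LCF2D,LSWZ} have such expansions, and they satisfy \eqref{finite} by the energy law. Their velocity is therefore bounded near every blow-up point, contrary to the conjecture above.

\subsection*{Roadmap to the construction}
We do not linearize around the bubble. We estimate the pair $(\psi,v)$, where $\psi=\psi^+[u]$. The coupling terms cancel in the equation for $|\psi|^2+\ve^{-1}|v|^2$, so the size of $\ve$ affects only constants.

\medskip

In Section \ref{sec-reg} we prove that $(\psi,v)$ is bounded where it is small in $L^2$. For the harmonic map flow this is \cite[Theorem 3.5]{SW}, which rests on a scalar differential inequality. With a fluid, the stress and the pressure add a flux of critical size. We show that the contributions of this flux are summable over dyadic scales, because the isoperimetric inequality makes the annular norms of $\na u$ summable. The choice of a maximal point and the heat kernel test functions follow Struwe \cite{Str} and Caffarelli--Kohn--Nirenberg \cite{CKN}.

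\medskip

Once $\psi$ is bounded, the similarity principle writes $u$ as a bubble plus a $W^{1,8}$ remainder (Section \ref{sec-bubble}). In Section \ref{sec-dyn} we show that $\psi$ behaves like a caloric function with a small absorbing hole at the bubble. Let $A$ be the mean of $\psi$ at scale $\sqrt{T-t}$, let $\ell=|\log(T-t)|$, and let $p$ be the vector of length $\la$ recording the scale and phase of the bubble. Computing the flux into the hole gives
\[
\frac{dA}{d\ell}\approx-\frac A\ell,\qquad\frac{dp}{dt}\approx\frac A\ell,
\]
and hence $|\dot p|\simeq\ell^{-2}$. In Section \ref{sec-solve} we choose the initial bubbles by a Brouwer argument, in the manner of Merle--Zaag \cite{MZ}, so that all of them collapse at time $T$ at the given points.

\section{Reflection, notations and preliminaries}\label{sec-pre}

\subsection{Reflection}
On $\pd\R^2_+$, \eqref{FB} reads $\pd_2v_1=v_2=\pd_2u_1=\pd_2u_2=u_3=0$. Hence a smooth symmetric solution in $\R^2$ restricts to a solution of \eqref{LCF}--\eqref{FB}. Conversely, a smooth solution of \eqref{LCF}--\eqref{FB} extends by \eqref{sym}, with even pressure, to a solution across the boundary; see \cite[Section 2]{LSWZ}, and \cite{CL} for the harmonic map flow. The extension is smooth by interior regularity. From now on we work in $\R^2$ or in discs.

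Write
\[
\tau=\Delta u+|\na u|^2u,\qquad\sigma=\na u\odot\na u-\tfrac12|\na u|^2\mathbb I_2,\qquad J=u\cdot(\pd_1u\times\pd_2u).
\]
We use the standard local theory in $\R^2$, which follows from Duhamel's formula and product estimates in $H^m\times H^{m+1}$, $m\ge2$. Suppose that $\na\cdot v_0=0$, $|u_0|=1$, and that $v_0$ and $u_0-u_\infty$ lie in every $H^m$ for some constant $u_\infty$. There is a unique maximal solution with $(v,u-u_\infty)\in C([0,T_{\max});H^m\times H^{m+1})$ for all $m$. On compact subintervals it depends continuously on the data, and
\begin{equation}\label{law}
\frac12\frac d{dt}\int(|v|^2+\ve|\na u|^2)+\int(|\na v|^2+\ve|\tau|^2)=0.
\end{equation}
By uniqueness, \eqref{sym} is preserved. If $T_{\max}<\infty$, then $\|v\|_{L^\infty}+\|\na u\|_{L^\infty}$ is unbounded. In that case
\begin{equation}\label{crit}
\sup_{t<T_{\max}}\big(\|v\|_{L^\infty}+\|\na u\|_{L^8}\big)=\infty,
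\end{equation}
since otherwise $(\pd_t-\Delta)u$ would be bounded in $L^4$, and hence $\na u$ in $L^\infty$.

\subsection{The antiholomorphic derivative}
The system is invariant under $u\mapsto Ou$ for $O\in O(3)$, and $\psi^{\pm}[Ou]=O\psi^{\pm\det O}[u]$. In local statements it therefore suffices to consider $\psi=\psi^+[u]$. For a field $f$ with $f\cdot u=0$, let $D_kf=\pd_kf+(f\cdot\pd_ku)u$ be the covariant derivative. The following formulas are verified in Appendix \ref{app}. For $v=0$, \eqref{bochner} is the split Bochner formula of \cite{LY,SW}.

\begin{lemma}\label{lem-id}
For a smooth solution of \eqref{LCF},
\begin{gather}
|\psi^\pm|^2=|\na u|^2\mp2J,\qquad|\sigma|\le|\na u||\psi^\pm|,\qquad\tau=D_1\psi-u\times D_2\psi,\label{alg}\\
(\pd_t+v\cdot\na-\Delta)\tfrac12|\psi|^2=-|D\psi|^2-J|\psi|^2-\sigma:\na v,\label{bochner}\\
|(\pd_t-\Delta)\psi|\le C(|\na u|+|v|)\big(|D\psi|+|\na u||\psi|+|\na v|\big),\label{extr}\\
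(\pd_t+v\cdot\na)\tfrac12|\na u|^2=\pd_k(\tau\cdot\pd_ku)-|\tau|^2-\sigma:\na v.\label{locen}
\end{gather}
For a compactly supported function $\varphi(x)$ and a compactly supported field $f$ with $f\cdot u=0$,
\begin{gather}
\Big|\frac d{dt}\int\varphi J\Big|\le C\int|\na\varphi|\big(|\tau||\na u|+|v||\na u|^2\big),\label{jac}\\
\int|D_1f-u\times D_2f|^2=\int\big(|Df|^2+J|f|^2\big).\label{weitz}
\end{gather}
\end{lemma}

We write $X\lesssim Y$ for $X\le CY$, and specify the dependence of $C$ where it matters. We also use a standard consequence of Poincar\'e's inequality. If $B_\rho(y)\subset B_r$, the means of a function $f$ over $B_\rho(y)$, $\pd B_\rho(y)$, $B_r$ and $\pd B_r$ differ by at most
\begin{equation}\label{means}
C\big(1+\log(r/\rho)\big)^{1/2}\|\na f\|_{L^2(B_r)}.
\end{equation}

\section{Bounds for the velocity and the antiholomorphic derivative}\label{sec-reg}

In this section $R,t_1\in(0,1]$, and $(v,u)$ is a smooth solution in $\overline{B_{5R}}\times[0,t_1)$ with
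\begin{equation}\label{standing}
\begin{gathered}
\sup_t\int_{B_{5R}}(|v|^2+|\na u|^2)+\int_0^{t_1}\!\!\int_{B_{5R}}(|\na v|^2+|\tau|^2)\le E,\\
\|\psi(0)\|_{L^\infty(B_{5R})}+\|v(0)\|_{C^2(B_{5R})}\le M_0.
\end{gathered}
\end{equation}

\subsection{The Stokes system and the couplings}
Fix a cutoff $\eta\in C_c^\infty(B_{5R})$ with $\eta=1$ on $B_{4R}$, and let $F=\eta\,(v\otimes v+\ve\sigma)$. Let $w$ solve
\begin{equation}\label{stokes}
\pd_tw-\Delta w+\na\Pi=-\na\cdot F,\qquad\na\cdot w=0\quad\text{in }\R^2\times(0,t_1),\qquad w(0)=0,
\end{equation}
and put $h=v-w$. Then $\Pi=\mathcal TF:=(-\Delta)^{-1}\pd_i\pd_jF_{ij}$. The operator $\mathcal T$ is bounded on $L^p$ for $1<p<\infty$, and its kernel is $O(|x|^{-2})$.

\begin{lemma}\label{lem-split}
There is an absolute constant $\delta_0>0$ such that, if $\sup_t\int_{B_{5R}}|\psi|^2\le\delta_0$, then $w\in C([0,t_1];L^2)$ and $|h|+|\na h|\le C(\ve,E,R,M_0)$ in $B_{2R}\times[0,t_1)$.
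\end{lemma}

\begin{proof}
The embedding $\dot W^{1,1}\subset L^2$, applied to $\eta|\psi|^2$, gives
\[
\int\eta^2|\psi|^4\le C\delta_0\int\big(\eta^2|D\psi|^2+|\na\eta|^2|\psi|^2\big).
\]
Apply \eqref{weitz} to $f=\eta\psi$, use \eqref{alg}, and absorb the quartic term. We obtain
\[
\int\eta^2|\sigma|^2\le\int\eta^2|\na u|^2|\psi|^2\lesssim\int_{B_{5R}}|\tau|^2+R^{-2}.
\]
Together with Ladyzhenskaya's inequality for $v$, this bounds $F$ in $L^2_{t,x}$. So $w$ is bounded in $C([0,t_1];L^2)\cap L^2_tH^1_x$.

In $B_{4R}$ the function ${\rm curl}\,h$ solves the heat equation. It is bounded in $L^2_{t,x}$, and its initial value is bounded in $C^1$. It is therefore bounded in $L^\infty_tC^{1/2}(B_{3R})$. Since $\na\cdot h=0$ and $h$ is bounded in $L^\infty_tL^2(B_{4R})$, Schauder estimates finish the proof.
\end{proof}

Define
\begin{gather*}
e=\tfrac12\big(|\psi|^2+\ve^{-1}|w|^2\big),\qquad\DD^2=|D\psi|^2+\tfrac12|\na u|^2|\psi|^2+\ve^{-1}|\na w|^2,\\
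\Phi=\tfrac12|\psi|^2v+\ve^{-1}(\Pi w+Fw).
\end{gather*}
Note that $|\na\psi|+|\tau|\lesssim\DD$. Multiply \eqref{stokes} by $\ve^{-1}w$ and add \eqref{bochner}. In $B_{4R}$ the two terms $\sigma:\na w$ cancel, leaving
\[
(\pd_t-\Delta)e+\DD^2+\na\cdot\Phi=\tfrac12|\psi|^4-\sigma:\na h+\ve^{-1}(v\otimes v):\na w.
\]
By Young's inequality,
\begin{equation}\label{key}
(\pd_t-\Delta)e+\tfrac12\DD^2+\na\cdot\Phi\le S:=C(\ve)\big(|\psi|^4+|v|^4+|\na h|^2\big).
\end{equation}

\subsection{Summability over annuli}
Let $r_l=2^{-l}$ and $\mathcal A_l=B_{r_l}\setminus B_{r_{l+1}}$.

\begin{lemma}\label{lem-sum}
If $u:\overline{B_2}\to\Sp$ is smooth, $|\psi|\le3$ and $\int_{B_2}|\na u|^2\le E$, then
\[
\sum_{l\ge-1}\|\na u\|_{L^2(\mathcal A_l)}\le C(E).
\]
\end{lemma}

\begin{proof}
Put $H(r)=r^2+\frac12\int_{B_r}|\na u|^2$ and $g(y)={\rm dist}(y,4\pi\mathbb Z)$. Let $\Lambda$ be the length of the curve $u|_{\pd B_r}$. Then $g(\int_{B_r}J)\lesssim\Lambda^2$. This is trivial if $\Lambda\ge1$. Otherwise the curve bounds a geodesic cone of area $O(\Lambda^2)$, and gluing the cone to $u|_{B_r}$ gives a map of integer degree.

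Now $\Lambda^2+r^2\lesssim rH'(r)$, and $H(r)=\int_{B_r}J+O(r^2)$ by \eqref{alg}. Hence $g(H(r))\lesssim rH'(r)$. Let $H_l=H(r_l)-H(r_{l+1})$. Some $r\in[r_{l+1},r_l]$ satisfies $rH'(r)\le H_l/\log2$. As $g$ is $1$-Lipschitz, $g\lesssim H_l$ on the whole interval $[H(r_{l+1}),H(r_l)]$, whose length is $H_l$. Thus
\[
\sum_lH_l^{1/2}\lesssim\sum_l\int_{H(r_{l+1})}^{H(r_l)}g^{-1/2}\le\int_0^{E+4}g^{-1/2}<\infty.\qedhere
\]
\end{proof}

\subsection{The regularity criterion}

\begin{prop}\label{prop-reg}
There is $\delta=\delta(\ve,E)\in(0,\delta_0]$ such that, if \eqref{standing} holds and
\[
\sup_t\int_{B_{5R}}(|\psi|^2+|v|^2)\le\delta,
\]
then $|\psi|+|v|+|w|+|\na h|\le M(\ve,E,R,M_0)$ in $B_R\times[0,t_1)$.
\end{prop}

\begin{proof}
\emph{Step 1. Rescaling.} Fix $t_2<t_1$. Let $m$ be the maximum of $(2R-|x|)\sqrt e$ on $\overline{B_{2R}}\times[0,t_2]$, attained at $(x_0,t_0)$. By Lemma \ref{lem-split} it suffices to bound $m$.

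Let $\mu=\sqrt{e(x_0,t_0)}\ge m/(2R)$. Replace $u$ by $u(x_0+x/\mu,t_0+t/\mu^2)$, and rescale $v,w,h$ in the same way with an additional factor $\mu^{-1}$. Let $I=[-\mu^2t_0,0]$. Then $e(0,0)=1$ and $e\le4$ in $B_{m/2}\times I$. In the rest of the proof, implicit constants depend only on $\ve$ and $E$.

If $m$ exceeds a number depending on $\ve,E,R,M_0,\delta$, then in $B_8\times I$
\begin{equation}\label{resc}
e\le4,\qquad|h|+|\na h|\le\delta,\qquad\int_{B_8}(e+|v|^2)\lesssim\delta,\qquad\|F\|_{L^1(\R^2)}\lesssim\sqrt\delta,
\end{equation}
and $e\le\delta$ in $B_8$ at the initial time of $I$. Here we used Lemma \ref{lem-split}, \eqref{alg} and the scale invariance of the integrals. We show that this is impossible when $\delta$ is small.

Put $I_k=I\cap[-r_k^2,0]$, $\mathcal C_k=B_{r_k}\times I_k$, and
\[
y_k=r_k^{-2}\Big(\sup_{I_k}\int_{B_{r_k}}e+\iint_{\mathcal C_k}\DD^2\Big),\qquad Y_n=\max_{0\le k\le n}y_k.
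\]
Clearly $y_k\le4y_{k-1}$. By \eqref{resc}, $\|F\|_{L^2(B_8)}+\|\Pi\|_{L^2(B_4)}\lesssim1$. So for $r\le4$,
\[
\int_{B_r}|\Phi|\lesssim\Big(\int_{B_r}e\Big)^{1/2}\lesssim\min(r,\sqrt\delta).
\]
Testing \eqref{key} with ordinary space-time cutoffs now gives
\begin{equation}\label{crude}
y_k\lesssim1\quad(k\ge-1),\qquad y_0+y_1\lesssim\sqrt\delta.
\end{equation}

\emph{Step 2. Annular energies at earlier times.} For $l\ge0$ let $a_l$ be the $L^2$ norm of $\na u(\cdot,0)$ on $\mathcal A_{l-1}\cup\mathcal A_l\cup\mathcal A_{l+1}$. By Lemma \ref{lem-sum}, $\sum a_l\lesssim1$. Apply \eqref{jac} to a cutoff supported in this union and equal to one on $\mathcal A_l$. For $k\ge1$, $t\in I_k$ and $j=\min(k,l)$, \eqref{alg} and \eqref{crude} give
\[
\int_{\mathcal A_l}|\na u(t)|^2\lesssim a_l^2+r_l^2+r_l^{-1}\int_{I_j}\big(1+\|\tau\|_{L^2(B_{2r_j})}\big)\lesssim a_l^2+r_j^2/r_l.
\]
Set $\vartheta_k=r_k^{1/2}+\sum_{l\ge0}2^{-2|k-l|/3}a_l$, so that $\sum\vartheta_k\lesssim1$. We use $\|\na u\|_{L^{6/5}(\mathcal A_l)}\lesssim r_l^{2/3}\|\na u\|_{L^2(\mathcal A_l)}$ and sum in $l$. For $t\in I_k$ this yields
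\begin{equation}\label{theta}
\|\na u(t)\|_{L^{6/5}(B_{2r_k})}\lesssim r_k^{2/3}\vartheta_k,\qquad\sum_{l=0}^{k-2}\frac{r_k}{r_l}\|\na u(t)\|_{L^2(\mathcal A_l)}\lesssim\vartheta_k.
\end{equation}

\emph{Step 3. The flux.} We claim that for $k\ge1$,
\begin{equation}\label{flux}
r_k^{-3}\iint_{\mathcal C_k}|\Phi|\lesssim\delta^{1/4}r_k^{1/2}+\vartheta_kY_{k-1}.
\end{equation}
In $B_{1/2}$ write $\Phi=\Phi_0+\Pi_\sigma w+\sigma w$, where $\Pi_\sigma=\mathcal T(1_{B_1}\sigma)$ and
\[
\Phi_0=\tfrac12|\psi|^2v+\ve^{-1}\big(v\otimes v+\mathcal T(1_{B_1}v\otimes v)+\mathcal T(1_{\R^2\setminus B_1}F)\big)w.
\]
By \eqref{resc}, $\|\Phi_0\|_{L^4(B_{1/2})}\lesssim\delta^{1/4}$. This gives the first term in \eqref{flux}.

For the rest, split $B_1$ into $B_{2r_k}$ and the annuli $\mathcal A_l$ with $l\le k-2$. For $t\in I_k$,
\begin{align*}
\int_{B_{r_k}}(|\Pi_\sigma|+|\sigma|)|w|\lesssim{}&\|\na u\|_{L^{6/5}(B_{2r_k})}\|\psi\|_{L^{12}(B_{2r_k})}\|w\|_{L^{12}(B_{r_k})}\\
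&+\|w\|_{L^1(B_{r_k})}\sum_{l=0}^{k-2}r_l^{-2}\|\na u\|_{L^2(\mathcal A_l)}\|\psi\|_{L^2(\mathcal A_l)},
\end{align*}
where we used \eqref{alg} and the boundedness of $\mathcal T$ on $L^{12/11}$. By Sobolev's inequality, the integral over $I_k$ of the product of the two $L^{12}$ norms is $\lesssim r_k^{7/3}y_{k-1}$. Also $\|w\|_{L^1(B_{r_k})}\lesssim r_k^2y_k^{1/2}$ and $\|\psi\|_{L^2(\mathcal A_l)}\lesssim r_ly_l^{1/2}$. Now \eqref{theta} gives \eqref{flux}.

\emph{Step 4. Iteration.} For $n\ge2$ let $G_n$ be the backward heat kernel with pole $(0,r_n^2)$. Let $\varphi=\eta_1G_n$, where $\eta_1\in C_c^\infty(B_{1/2})$ is a cutoff equal to one on $B_{1/4}$. Then $\varphi\gtrsim r_n^{-2}$ on $\mathcal C_n$, and on $\mathcal C_1$
\[
|(\pd_t+\Delta)\varphi|\lesssim1,\qquad|\na\varphi|\lesssim\sum_{k=1}^nr_k^{-3}1_{\mathcal C_k}.
\]
Test \eqref{key} with $\varphi$, starting at time $\min I_1$. At that time $\int\varphi e\lesssim\delta$, because either $\varphi\lesssim1$ or $e\le\delta$. Moreover $\iint\varphi S\lesssim\sqrt\delta\int_{I_1}\|G_n\|_{L^2}\,dt\lesssim\sqrt\delta$. With \eqref{crude} and \eqref{flux} we obtain
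\[
Y_n\le C\delta^{1/4}+C\sum_{k=1}^n\vartheta_kY_{k-1}\qquad(n\ge0).
\]
Therefore $Y_n\le C\delta^{1/4}\prod_k(1+C\vartheta_k)\lesssim\delta^{1/4}$. But $\liminf y_n\ge\pi e(0,0)=\pi$. This is a contradiction if $\delta=\delta(\ve,E)$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
After reflecting and replacing $u$ by $-u$ if necessary, we may assume that $B$ is a disc, $q=0$ and $d=1$. Let $E$ be the quantity in \eqref{finite}. Choose $R$ small and move the initial time close to $T$, so that $\sup_t\int_{B_{5R}}|\psi|^2\le\delta/2$. By Lemma \ref{lem-split}, $v=w+h$, where $h$ is bounded and $w(t)$ ranges in a compact subset of $L^2$. After decreasing $R$ we therefore also have $\sup_t\int_{B_{5R}}|v|^2\le\delta/2$. Now apply Proposition \ref{prop-reg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $U=QW((\cdot-\xi)/\la)$ and $c(t)=u_*(q)-U(\infty)$. Evaluate \eqref{expansion} at $\xi\pm(\la,0)$, where $U=\pm Q\ee_1$. Since $|u|=1$, we get $|c\pm Q\ee_1|\to1$, and so $c\to0$. Hence
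\[
\lim_{r\to0}\limsup_{t\to T}\big(\|u-U\|_{L^\infty(B_r(q))}+\|\na(u-U)\|_{L^2(B_r(q))}\big)=0.
\]
For $d=\det Q$ we have $\psi^d[U]=0$, so $|\psi^d[u]|\le2|\na(u-U)|+|u-U||\na U|$. This proves \eqref{onesided}, and Theorem \ref{thm2} applies.
\end{proof}

\section{Extraction of the bubble}\label{sec-bubble}

Write $z=x_1+ix_2$. We identify $\Sp$ with $\C\cup\{\infty\}$ through the coordinate $\omega=1/W^{-1}$. Then $\ee_2$ corresponds to $0$, $W(z)$ to $1/z$, and $\mathcal R$ to complex conjugation. The vector $\psi$ corresponds to $2\bar\pd\omega$, so $|\psi|=4|\bar\pd\omega|/(1+|\omega|^2)$. Invertible matrices $\Gamma$ act on $\Sp$ by M\"obius transformations, written $\Gamma\cdot\omega$. Every M\"obius map has a unique representation
\begin{equation}\label{U}
U(x)=QW\Big(\frac{x-\xi}\la\Big),\qquad Q\in SO(3),\quad\la>0,\quad\xi\in\R^2,
\end{equation}
and the parameters depend continuously on the map. The next lemma uses the matrix form of Carleman's similarity principle; compare \cite{FHS}.

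\begin{lemma}\label{lem-bubble}
There is an absolute constant $\delta_1>0$ with the following property. Let $u:\overline{B_{4R}}\to\Sp$ be smooth, with
\begin{equation}\label{bubhyp}
R\|\psi\|_{L^\infty(B_{4R})}+R^{-2}\!\int_{B_{4R}}\!|u-\ee_2|^2+\int_{B_{4R}\setminus B_{R/2}}\!|\na u|^2+\Big|\int_{B_{4R}}\!|\na u|^2-8\pi\Big|\le\delta_1.
\end{equation}
Then there is a map $U$ as in \eqref{U}, with $|Q\ee_2-\ee_2|\le\frac12$, such that
\begin{equation}\label{struct}
\|\na(u-U)\|_{L^8(B_R)}\le M,\qquad|u-U|\le M(\la+|x-\xi|)^{3/4}\ \text{ in }B_R,
\end{equation}
where $M=M(R)$. The parameters $(Q,\la,\xi)$ depend continuously on $u$ in the $C^1$ topology. If $u$ is symmetric, then $\xi_2=0$ and $Q\mathcal R=\mathcal RQ$.
\end{lemma}

\begin{proof}
By scaling, take $4R=1$. Write $u=X_1/X_2$, where $X:\overline{B_1}\to\C^2$ is smooth and $|X|=1$. Decompose $\bar\pd X=X^\perp+\beta X$, with $X^\perp$ Hermitian orthogonal to $X$. The matrix $\mathcal M=X^\perp\overline X^T$ does not depend on the choice of $X$. It satisfies $|\mathcal M|=|\psi|/4$ and $\bar\pd X=\mathcal MX+\beta X$.

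By contraction in $L^\infty$ there is a unique solution of
\[
\Gamma=\mathbb I_2+\frac1{\pi z}*(1_{B_1}\mathcal M\Gamma).
\]
The Calder\'on--Zygmund inequality gives $\|\Gamma-\mathbb I_2\|_{W^{1,16}(B_1)}\lesssim\delta_1$. Since $\bar\pd(\Gamma^{-1}X)=\beta\,\Gamma^{-1}X$, the map $f=\Gamma^{-1}\cdot u$ is meromorphic. As maps into $\Sp$,
\[
|f-u|\lesssim\delta_1,\qquad|\na f-\na u|\lesssim\delta_1|\na u|+|\na\Gamma|.
\]
So $f$ satisfies \eqref{bubhyp} with $C\delta_1$ in place of $\delta_1$.

The small energy gradient estimate for harmonic maps now shows that, as a meromorphic function, $|f|+|f'|\lesssim\sqrt{\delta_1}$ for $\frac16\le|z|\le\frac34$. By Stokes' theorem, $\frac12\int_{B_{1/2}}|\na f|^2$ is $4\pi$ times the number of poles in $B_{1/2}$, up to $O(\delta_1)$. There is therefore exactly one pole $\xi_0$, it is simple, and $|\xi_0|<\frac16$. By Cauchy's formula,
\[
f=\frac b{z-\xi_0}+f_0,\qquad b\ne0,\qquad\|f_0\|_{C^1(B_{1/4})}\lesssim\sqrt{\delta_1}.
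\]
Let $\Gamma_1=\Gamma\left(\begin{smallmatrix}1&f_0\\0&1\end{smallmatrix}\right)$. Then $\|\Gamma_1-\mathbb I_2\|_{W^{1,16}(B_{1/4})}\lesssim\sqrt{\delta_1}$ and
\[
u(z)=\Gamma_1(z)\cdot\frac b{z-\xi_0}.
\]
We define $U(z)=\Gamma_1(\xi_0)\cdot\frac b{z-\xi_0}$. Then $Q\ee_2=U(\infty)$ is close to $\ee_2$. The function $|\na U|$ is comparable to $|b|/(|b|^2+|z-\xi_0|^2)$, so $\la\simeq|b|$ and $|\xi-\xi_0|\lesssim\la$. Since $W^{1,16}\subset C^{7/8}$,
\[
|u-U|\lesssim|z-\xi_0|^{7/8},\qquad|\na(u-U)|\lesssim|\na\Gamma_1|+|z-\xi_0|^{7/8}|\na U|\lesssim|\na\Gamma_1|+|z-\xi_0|^{-1/8}.
\]
This proves \eqref{struct}.

The matrix $\Gamma$, and hence $f|_{\pd B_{1/2}}$, depends continuously on $u\in C^1$. The quantities $b$, $b\xi_0$ and $f_0$ are contour integrals of $f$ over that circle. So $U$ depends continuously on $u$. Each step commutes with complex conjugation in the domain and the target. Hence $U$ is symmetric if $u$ is, and the last assertion follows from uniqueness in \eqref{U}.
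\end{proof}

\section{Derivation of the dynamics for the parameters}\label{sec-dyn}

Put
\[
s=T-t,\qquad\ell=|\log s|,\qquad\ell_0=|\log T|,\qquad\la_*(t)=\ell_0\,s\,\ell^{-2},
\]
and let $G=(4\pi s)^{-1}\exp(-|x|^2/4s)$. Fix $M,R,\gamma>0$. We consider a smooth solution which satisfies the following conditions in $B_R\times[0,t_1]$, where $t_1<T$.
\begin{itemize}
\item[(H1)] We have $v=w+h$, where $w$ solves \eqref{stokes} and $F=v\otimes v+\ve\sigma$ in $B_R$. Moreover $\|F\|_{L^1(\R^2)}\le M$ and $|\psi|+|v|+|w|+|\na h|\le M$.
\item[(H2)] The bounds \eqref{struct} hold, with parameters $Q(t),\la(t),\xi(t)$.
\item[(H3)] At $t=0$, $\int_{B_R}G\,|\psi+\gamma\ee_1|^2\le T^{1/2}$.
\item[(H4)] $s\ell^{-3}\le\la\le s$ and $|\xi|\le s\ell^2$.
\end{itemize}
In this section constants depend only on $\ve,M,R,\gamma$, and $T$ is small in terms of these numbers.

\begin{prop}\label{prop-dyn}
Assume {\rm(H1)--(H4)}, and let $p=\la Q\ee_1$. For $0\le t'\le t''\le t_1$,
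\begin{equation}\label{dyn}
|\xi(t'')-\xi(t')|\lesssim T-t',\qquad\Big|\big[p-\gamma\la_*\ee_1\big]_{t'}^{t''}\Big|\lesssim\ell_0^{-1/4}\la_*(t').
\end{equation}
If the hypotheses hold for all $t_1<T$, then as $t\to T$ the matrix $Q(t)$ converges, and $\la\ell^2/s$ converges to a number $\kappa=\gamma\ell_0(1+O(\ell_0^{-1/4}))$.
\end{prop}

The proof occupies the rest of the section. Fix a cutoff $\eta\in C_c^\infty(B_{R/2})$ equal to one on $B_{R/4}$, and write $\av f=\int\eta^2Gf$. For functions of time, a prime denotes $d/d\ell=s\,d/dt$. Set
\[
\rho_1=s\ell^{10},\qquad\rho_2=\sqrt s\,\ell^{-10},\qquad L=\log(\rho_2/\rho_1)=\tfrac12\ell-20\log\ell,
\]
and
\[
\zeta=\min\big\{1,L^{-1}\log^+(|x|/\rho_1)\big\},\qquad A=\av{\zeta\psi},\qquad K=s\av{\DD^2},\qquad\beta=\sqrt{K\log\ell}+\ell^{-7}.
\]
Note that $\int_{B_{2\sqrt s}}\DD^2\lesssim K$ and $|A-\av\psi|\lesssim\rho_2^2/s=\ell^{-20}$. A \emph{block} is a subinterval of $[0,t_1]$ on which $\ell$ increases by at most one.

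\subsection{The flux into the bubble}
The Gaussian Poincar\'e inequality, applied to $\eta\psi$ and $\eta w$, gives
\begin{equation}\label{poinc}
\av{|\psi-\av\psi|^2}+\av{|w-\av w|^2}\lesssim K+\exp(-c/s).
\end{equation}
On $B_\la(\xi)$ we have $|\na U|\gtrsim\la^{-1}$. So (H1) and (H2) imply
\[
\la^{-2}\int_{B_\la(\xi)}|\psi|^2\lesssim\int_{B_\la(\xi)}\big(|\na u|^2|\psi|^2+|\na(u-U)|^2\big)\lesssim K+\la^{3/2}.
\]
Let $\bar\psi(r)$ be the mean of $\psi$ on $\pd B_r$, and let $\tilde\rho_i\in[\rho_i,3\rho_i]$. Apply \eqref{means} to $B_\la(\xi)\subset B_{\tilde\rho_1}$ and to $B_{\tilde\rho_2}\subset B_{\sqrt s}$. By (H4), both ratios of radii are $O(\ell^{13})$. Thus $\bar\psi(\tilde\rho_1)=O(\beta)$ and $\bar\psi(\tilde\rho_2)=A+O(\beta)$. It follows that
\begin{equation}\label{hole}
\int_{\tilde\rho_1<|x|<\tilde\rho_2}\frac{x\cdot\na\psi}{|x|^2}=2\pi\big(\bar\psi(\tilde\rho_2)-\bar\psi(\tilde\rho_1)\big)=2\pi A+O(\beta).
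\end{equation}

Since $(\pd_t+\Delta)G=0$, integration by parts gives
\[
A'=-s\int G\,\na\zeta\cdot\na\psi+s\av{\zeta(\pd_t-\Delta)\psi}+s\int(G\pd_t\zeta+\na G\cdot\na\zeta)\psi+O(\exp(-c/s)).
\]
On $B_{\rho_2}$ we have $sG=(4\pi)^{-1}+O(\ell^{-20})$, so \eqref{hole} evaluates the first term. For the second term, \eqref{extr} gives $|(\pd_t-\Delta)\psi|\lesssim(1+|\na u|)(1+\DD)$, and
\[
s\av{\zeta^2(1+|\na u|^2)}\lesssim(\la/\rho_1)^2+s^{3/4}\lesssim\ell^{-20}.
\]
So the second term is $O(\ell^{-10}(1+\sqrt K))$. The third term is $O(\rho_2^2/s)=O(\ell^{-20})$. Altogether,
\begin{equation}\label{Aeq}
A'=-\frac{A+O(\beta)}{2L}.
\end{equation}

\subsection{The dissipation}
By (H1) and (H2) we may write $F=F_1+F_2+F_3$, where
\[
\|F_1\|_{L^{8/7}}\lesssim\|\na U\|_{L^{8/7}}\lesssim s^{3/4},\qquad\|F_2\|_{L^8}\lesssim1,
\]
and $F_3$ is bounded in $L^1$ and supported outside $B_R$. Also $s\|\na(\eta^2G)\|_{L^a}\lesssim s^{1/a-1/2}$ for $1\le a\le8$. Consequently
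\[
s\int|\na(\eta^2G)|\,(1+|F|+|\Pi|)\lesssim s^{3/8}.
\]
Testing \eqref{key} and \eqref{stokes} with $\eta^2G$, we find
\[
\av e'\le-\tfrac12K+Cs^{3/8},\qquad|\av w'|\lesssim s^{3/8}.
\]
Define
\[
N=\av e-\tfrac12|A|^2-\tfrac12\ve^{-1}|\av w|^2.
\]
By Cauchy--Schwarz and \eqref{poinc}, $0\le N\lesssim K+\ell^{-20}$. By (H3) and $w(0)=0$, at $t=0$ we have $A=-\gamma\ee_1+O(\ell_0^{-20})$ and $N\lesssim\ell_0^{-20}$. From \eqref{Aeq} and Young's inequality,
\[
N'\le-\tfrac12K+C\ell^{-1}|A|(|A|+\beta)+Cs^{3/8}\le-\tfrac14K+C\ell^{-1}|A|^2+C\ell^{-8}.
\]

As long as $|\ell A|\le2\gamma\ell_0$, it follows that $N'+cN+\frac18K\lesssim\ell_0^2\ell^{-3}$. Hence $N\lesssim\ell_0^2\ell^{-3}$, and on every block
\begin{equation}\label{block}
\int K\,d\ell\lesssim\ell_0^2\ell^{-3},\qquad\int\beta\,d\ell\lesssim\ell_0\ell^{-5/4}.
\end{equation}
By \eqref{Aeq}, $|(\ell A)'|\lesssim\ell^{-1}|A|\log\ell+\beta$. Summing over blocks gives $\int|(\ell A)'|\,d\ell\lesssim\ell_0^{3/4}$. This improves the assumed bound on $|\ell A|$. Therefore \eqref{block} holds throughout $[0,t_1]$, and
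\begin{equation}\label{Alaw}
\ell A=-\gamma\ell_0\big(\ee_1+O(\ell_0^{-1/4})\big).
\end{equation}
If the hypotheses hold up to time $T$, then $\ell A$ converges as $t\to T$.

\subsection{The center, the axis and the scale}
Fix a block $[t',t'']$. Until \eqref{plaw}, the numbers $s,\ell,\rho_1,\rho_2,L$ are frozen at time $t'$, and $n=Q(t')\ee_2$. By \eqref{block}, $\int_{t'}^{t''}(1+\sqrt K)\,dt\lesssim s$.

\medskip
\emph{The center.} Choose $\varphi\in C_c^\infty(B_{2\rho_1};\R^2)$ with $\varphi(x)=x$ on $B_{\rho_1}$ and $|\na\varphi|\lesssim1$. By \eqref{alg} and (H2), $\int_{B_{2\rho_1}}|J-\frac12|\na U|^2|\lesssim\rho_1^{3/4}$. Also $|\varphi(x)-\xi|\lesssim|x-\xi|$ and $\int|x-\xi||\na U|^2\lesssim\la$. So $\int\varphi J=4\pi\xi+O(s)$. By \eqref{jac}, the time derivative of this integral is $O(1+\sqrt K)$. Thus
\begin{equation}\label{center}
|\xi(t'')-\xi(t')|\lesssim s.
\end{equation}

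\emph{The axis.} By (H2), the mean of $u$ over $B_{\sqrt s}$ is $Q(t)\ee_2+O(s^{3/8})$. Since $\pd_tu=\tau-v\cdot\na u$, the time derivative of this mean is $O(s^{-1/2}(1+\sqrt K))$. Thus
\begin{equation}\label{axis}
|Q(t)\ee_2-n|\lesssim s^{3/8}\qquad(t'\le t\le t'').
\end{equation}

\emph{The scale.} In the annulus $\mathcal N=B_{\rho_2}\setminus B_{\rho_1}$ we now have
\[
|u-n|\lesssim s|x|^{-1}+s^{3/8},\qquad|\na u|\lesssim s|x|^{-2}+|\na(u-U)|.
\]
H\"older's inequality gives
\begin{equation}\label{neck}
\frac1s\int_{\mathcal N}|u-n||\na u|+\int_{\mathcal N}\frac{|\na u|}{|x|}+\Big\|\frac{u-n}{|x|}\Big\|_{L^2(\mathcal N)}\lesssim\ell^{-10}.
\end{equation}
We measure $p$ by
\[
\Theta(t)=\int_{\mathcal N}\frac{x_1u+x_2\,n\times u}{|x|^2}\,dx=2\pi\int_{\rho_1}^{\rho_2}\mu(r)\frac{dr}r,
\]
where $\mu(r)$ is the mean of $x_1u+x_2\,n\times u$ on $\pd B_r$. On $\pd B_{\rho_1}$,
\[
u=Q\ee_2+\frac{2\la}{|x|^2}Q(x_1\ee_1+x_2\ee_3)+O\big(\la(\la+|\xi|)\rho_1^{-2}+\rho_1^{3/4}\big).
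\]
The constant term contributes nothing to $\mu$. Using $\ee_2\times\ee_1=-\ee_3$, $\ee_2\times\ee_3=\ee_1$ and \eqref{axis}, we get $\mu(\rho_1)=2p+O(s\ell^{-8})$. For $\rho_1\le r\le\rho_2$, the divergence theorem and \eqref{neck} give
\[
2\pi\big(\mu(r)-\mu(\rho_1)\big)=\int_{B_r\setminus B_{\rho_1}}\big(\psi+(n-u)\times\pd_2u\big)=O(s\ell^{-10}).
\]
Hence
\begin{equation}\label{Theta}
\Theta=4\pi L\big(p+O(s\ell^{-8})\big).
\end{equation}

Next we differentiate $\Theta$. Let $g=|\na u|+|u-n||\na\psi|$. By \eqref{alg} and (H1),
\[
\pd_tu=\pd_1\psi-n\times\pd_2\psi+O(g).
\]
Differentiating $u\cdot\psi=0$ gives $n\cdot\pd_2\psi=O(g)$. Therefore
\[
x_1\pd_tu+x_2\,n\times\pd_tu=x\cdot\na\psi+n\times(x_2\pd_1\psi-x_1\pd_2\psi)+O(|x|g).
\]
The middle term is an angular derivative and integrates to zero on circles. By \eqref{hole} and \eqref{neck}, $d\Theta/dt=2\pi A+O(\beta)$. We integrate this over the block and use \eqref{Theta}, \eqref{block} and \eqref{Alaw}. The result is
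\begin{equation}\label{plaw}
p(t'')-p(t')=\int_{t'}^{t''}\frac{A(t)}{\ell(t)}\,dt+O\big(\ell(t')^{-1/4}\la_*(t')\big).
\end{equation}

\subsection{Proof of Proposition \ref{prop-dyn}}
Since $d\la_*/dt=-\ell_0\ell^{-2}(1+2/\ell)$, formula \eqref{Alaw} says that
\[
\frac A\ell=\gamma\,\frac{d\la_*}{dt}\big(\ee_1+O(\ell_0^{-1/4})\big).
\]
Both $s$ and $\la_*$ decrease geometrically along consecutive blocks of unit length in $\ell$. Summing \eqref{center} and \eqref{plaw} proves \eqref{dyn}.

Suppose that the hypotheses hold up to time $T$, and let $\alpha=\lim\ell A$. By (H4), $p\to0$. Summing \eqref{plaw} from $t$ to $T$ gives $p=-(\alpha+o(1))s\ell^{-2}$. Hence $\la\ell^2/s\to\kappa:=|\alpha|$, whose value is given by \eqref{Alaw}, and $Q\ee_1$ converges. By \eqref{axis}, $Q\ee_2$ converges too, and so does $Q$.\qed

\section{Construction of the blow-up solution}\label{sec-solve}

\subsection{The initial data}
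Let $\mathcal S$ consist of the points $q_j$ and $q_j^*$, and give both of them the sign $d_j$. Define $O_j\in O(3)$ by
\[
O_j\ee_1=-\gamma_j^{-1}\psi^{d_j}[u_\flat](q_j),\qquad O_j\ee_2=u_\flat(q_j),\qquad\det O_j=d_j.
\]
If $q_j\in\pd\R^2_+$, these two vectors are orthogonal to $\ee_3$ by \eqref{sym}, so $O_j$ commutes with $\mathcal R$. For any map $u$ put $u^{(j)}=O_j^{-1}u(q_j+\cdot)$. Then $u_\flat^{(j)}(0)=\ee_2$ and $\psi[u_\flat^{(j)}](0)=-\gamma_j\ee_1$.

Let $V$ be the space of vectors $\ba=(a_j,a_j')_{j=1}^k$, where $a_j,a_j'\in\C$ for interior points and $a_j,a_j'\in\R$ for boundary points. We use the norm $|\ba|=\max_j\max(|a_j|,|a_j'|)$. For $|\ba|\le1$ set
\[
b_j=\gamma_j\la_*(0)(1+a_j/8),\qquad c_j=T\ell_0\,a_j'.
\]
Fix a radial cutoff $\eta$, equal to one near the origin. Its support is chosen so small that $|\omega(u_\flat^{(j)})|\le1$ on it, and that its translates to the points of $\mathcal S$ are disjoint. Define $u_0$ near $q_j$ by
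\[
\omega(u_0^{(j)})=\omega(u_\flat^{(j)})+\eta(z)\frac{b_j}{z-c_j}.
\]
Near $q_j^*$ define it by \eqref{sym}, and elsewhere let $u_0=u_\flat$. The map $u_0$ is smooth and symmetric, and it depends continuously on $\ba$ in every $H^m$.

All the following statements are uniform in $\ba$. As $T\to0$, $u_0\to u_\flat$ in $C^1$ away from $\mathcal S$. On a fixed disc where $\eta=1$,
\begin{equation}\label{init}
\big|\psi[u_0^{(j)}]-\psi[u_\flat^{(j)}]\big|\lesssim\min\Big(1,\frac{|b_j|}{|z-c_j|}\Big),\qquad\Big\|\na\Big(u_0^{(j)}-W\Big(\frac{z-c_j}{b_j}\Big)\Big)\Big\|_{L^8}\lesssim1.
\end{equation}
The first bound holds because the added term is holomorphic away from its pole. For the second, note that $u_0^{(j)}$ is obtained from $b_j/(z-c_j)$ by a M\"obius transformation within $O(|z|)$ of the identity. So the gradient in \eqref{init} is $O(1+|z||b_j|/(|b_j|^2+|z-c_j|^2))$, and its $L^8$ norm is $O(1+|c_j||b_j|^{-3/4})=O(1)$.

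Since $|b_j|\simeq T/\ell_0$, the first bound gives $\int G|\psi[u_0^{(j)}]+\gamma_j\ee_1|^2\lesssim T$ on this disc at $t=0$. Thus (H3) holds for $R$ and $T$ small. The second bound gives
\begin{equation}\label{initmeas}
|\na u_0|^2dx\rightharpoonup|\na u_\flat|^2dx+8\pi\sum_{q\in\mathcal S}\delta_q\qquad\text{as }T\to0.
\end{equation}

\subsection{Bounds independent of the bubble scales}
Let $(v,u)$ be the solution in $\R^2$ with data $(v_0,u_0)$, and put $t_*=\min(T,T_{\max})$. By \eqref{law}, the energy bound in \eqref{standing} holds on every disc, with a fixed $E$.

\begin{lemma}\label{lem-unif}
There are $M,R>0$, independent of $T$ and $\ba$, such that for $T$ small and $t<t_*$ the following hold.
\begin{itemize}
\item[(i)] $|v|\le M$ in $\R^2$, and $|\na u|\le M$ at distance at least $R/2$ from $\mathcal S$.
\item[(ii)] Each $u^{(j)}$ satisfies \eqref{bubhyp}. The solution $(v(q_j+\cdot),u^{(j)})$ satisfies {\rm(H1)--(H3)} with $\gamma=\gamma_j$ and the parameters of Lemma \ref{lem-bubble}.
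\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta$ be as in Proposition \ref{prop-reg}. For small $r>0$, call $(x,d)\in\R^2\times\{\pm1\}$ \emph{admissible} if $B_{7r}(x)$ contains no point of $\mathcal S$ of sign $-d$. Every $x$ belongs to an admissible pair. There is $M_0$, independent of $r$, such that for $T$ small depending on $r$ we have $|\psi^d[u_0]|\le M_0$ on $B_{6r}(x)$ for all admissible pairs. So, for $r$ small,
\[
\int_{B_{6r}(x)}\big(|\psi^d[u_0]|^2+|v_0|^2\big)\le\delta/8.
\]

Consider the maximal interval $[0,t_1)\subset[0,t_*)$ on which
\begin{equation}\label{boot}
\int_{B_{5r}(x)}\big(|\psi^d[u]|^2+|v|^2\big)\le\delta\quad\text{for all admissible pairs}.
\end{equation}
Proposition \ref{prop-reg} gives $|v|+|\psi^d[u]|\le M_r$ on $B_r(x)\times[0,t_1)$. In particular $|v|\le M_r$ and $|\sigma|\le M_r|\na u|$ in $\R^2$, so $v\otimes v$ and $\sigma$ are bounded in $L^2$. Testing the velocity equation with $v-v_0$ gives $\frac d{dt}\|v-v_0\|_{L^2}^2\le C$. By \eqref{law}, $\pd_tu$ is bounded in $L^2_{t,x}$. With \eqref{locen} and \eqref{jac} we obtain, for every cutoff $\varphi\ge0$,
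\begin{equation}\label{short}
\begin{gathered}
\|v-v_0\|_{L^2}+\|u-u_0\|_{L^2}+\Big|\int\varphi\,(J(t)-J(0))\Big|\le C\sqrt T,\\
\int\varphi|\na u|^2\le\int\varphi|\na u_0|^2+C\sqrt T.
\end{gathered}
\end{equation}
Here $C$ depends on $r$ and $\|\varphi\|_{C^1}$, but not on $T$ or $\ba$. Since $|\psi^d|^2=|\na u|^2-2dJ$, the integral in \eqref{boot} is at most $\delta/2$ for $T$ small. The functions $v$ and $\psi^\pm$ are continuous in time with values in $L^2$, so $t_1=t_*$.

Fix such an $r$. Proposition \ref{prop-reg} gives (H1) on $B_r(q_j)$. By \eqref{initmeas} and \eqref{short}, for fixed small $R\le r/5$ the left side of \eqref{bubhyp} for $u^{(j)}$ is at most $CR+o(1)$ as $T\to0$. For the lower bound on the energy we use $|\na u^{(j)}|^2\ge2J[u^{(j)}]$ and the boundedness of $\psi[u_0^{(j)}]$. Taking $R$ small, and then $T$ small, proves (ii).

Finally, repeat the first two paragraphs with $R/14$ in place of $r$. At distance at least $R/2$ from $\mathcal S$ both signs are admissible. Since $|\psi^+|^2+|\psi^-|^2=2|\na u|^2$, this proves (i).
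\end{proof}

\subsection{The topological argument}
Let $Q^{(j)},\la^{(j)},\xi^{(j)}$ be the parameters of $u^{(j)}(t)$, and let $p^{(j)}=\la^{(j)}Q^{(j)}\ee_1$. Put $b^{(j)}=p^{(j)}\cdot\ee_1-i\,p^{(j)}\cdot\ee_3$ and
\[
Z(t,\ba)=\left(8\Big(\frac{b^{(j)}}{\gamma_j\la_*}-1\Big),\ \frac{\xi^{(j)}}{s\ell}\right)_{j=1}^k.
\]
By Lemma \ref{lem-bubble}, $Z$ takes values in $V$ and is jointly continuous for $t<t_*(\ba)$.

We first evaluate $Z(0,\ba)$. Let $U$ be the bubble of $u_0^{(j)}$. By \eqref{struct} and \eqref{init}, the gradient of $y\mapsto U(c_j+b_jy)-W(y)$ tends to zero in $L^8_{\rm loc}$ as $T\to0$. The parameters of $U(c_j+b_jy)$ must then converge to those of $W$. For the map $W((z-c_j)/b_j)$, the number $p\cdot\ee_1-i\,p\cdot\ee_3$ equals $b_j$. Hence $b^{(j)}(0)=b_j(1+o(1))$ and $\xi^{(j)}(0)=c_j+o(|b_j|)$. For $T$ small,
\begin{equation}\label{Z0}
|Z(0,\ba)-\ba|\le\tfrac14.
\end{equation}

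Suppose now that $|Z|\le4$ on $[0,t'']$. Since $p^{(j)}\perp Q^{(j)}\ee_2$ and $|Q^{(j)}\ee_2-\ee_2|\le\frac12$, we have $|b^{(j)}|\le\la^{(j)}\le2|b^{(j)}|$. So (H4) holds, and Proposition \ref{prop-dyn} applies. The functions $\la_*$ and $s\ell$ are decreasing. By \eqref{dyn}, each component of $Z(t'')$ is therefore obtained from that of $Z(t')$ by adding $O(\ell_0^{-1/4})$ and multiplying by a real number at least one. For $T$ small,
\begin{equation}\label{Zmono}
|Z(t'',\ba)|\ge|Z(t',\ba)|-\tfrac14\qquad(0\le t'\le t'').
\end{equation}

\begin{lemma}\label{lem-shoot}
There is $\ba$ with $|\ba|\le1$ such that $|Z(t,\ba)|\le4$ for all $t<t_*(\ba)$.
\end{lemma}

\begin{proof}
Suppose not. For each $\ba$, the function $t\mapsto t+\max_{[0,t]}|Z|$ is continuous and strictly increasing. It starts below $3$ and exceeds $3$ before time $t_*$. So it equals $3$ at a unique time $t_e(\ba)$, which depends continuously on $\ba$.

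On $[0,t_e]$ the maximum of $|Z|$ lies in $[2,3]$. By \eqref{Zmono}, the continuous map $\ba\mapsto Z(t_e(\ba),\ba)$ has no zero in the closed unit ball of $V$. For $|\ba|=1$, \eqref{Z0} and \eqref{Zmono} give $Z(\theta t_e(\ba),\ba)\ne0$ for all $\theta\in[0,1]$. On the unit sphere the map is therefore homotopic in $V\setminus\{0\}$ to $Z(0,\cdot)$, and by \eqref{Z0} to the identity. Its Brouwer degree is one, so it has a zero. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Take $\ba$ from Lemma \ref{lem-shoot}. If $T_{\max}<T$, then (H4) bounds every $\la^{(j)}$ from below on $[0,T_{\max})$. Lemma \ref{lem-unif} and \eqref{struct} then bound $\|v\|_{L^\infty}+\|\na u\|_{L^8}$, contrary to \eqref{crit}. So the solution is smooth on $[0,T)$ and $|v|\le M$. It is symmetric, so its restriction to $\R^2_+$ satisfies \eqref{FB}.

Proposition \ref{prop-dyn} now holds up to time $T$. It gives $\la^{(j)}\ell^2/s\to\kappa_j$, with the stated estimate for $\kappa_j$, and $O_jQ^{(j)}(t)\to Q_j$, with $\det Q_j=d_j$. Put $\xi_j=q_j+\xi^{(j)}$. Since $\xi^{(j)}\to0$, letting $t''\to T$ in \eqref{dyn} gives $|\xi_j-q_j|\lesssim T-t$. The assertions about boundary points follow from Lemma \ref{lem-bubble}.

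Let $\chi$ be smooth, equal to zero near $\mathcal S$ and equal to one outside a small neighborhood of $\mathcal S$. On its support, $\na u$ is bounded in $L^2\cap L^8$, by Lemma \ref{lem-unif} and \eqref{struct}. Hence $\chi(u-u_\infty)$ solves a heat equation whose right side is bounded in $L^2\cap L^4$. By Duhamel's formula its gradient is bounded, and it converges in $H^{3/2}\subset H^1\cap L^\infty$ as $t\to T$. So there is no singularity outside $\mathcal S$, and $u$ has a limit $u_*$ there. Passing to the limit in \eqref{struct} gives
\[
\na u_*\in L^8(B_R(q_j)),\qquad|u_*-Q_j\ee_2|\le M|x-q_j|^{3/4}\ \text{ in }B_R(q_j).
\]
In particular $u_*$ is continuous.

Replacing $O_jQ^{(j)}(t)$ by $Q_j$ and $\la^{(j)}$ by $\la_j=\kappa_js\ell^{-2}$ changes the $j$-th bubble by $o(1)$ in the norm $\|\cdot\|_{L^\infty}+\|\na\cdot\|_{L^2}$. By \eqref{struct} and the last display, the left side of \eqref{expansion} has size $O(r^{3/4})+o(1)$ in this norm on each $B_r(q_j)\cap\R^2_+$. On the rest of $\R^2_+$ it has size $o(1)$. Letting $t\to T$ and then $r\to0$ proves \eqref{expansion}. The convergence of the energy measures follows, since $\int_{\R^2}|\na W|^2=8\pi$ and $\int_{\R^2_+}|\na W|^2=4\pi$.\qed

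\appendix

\section{Derivation of the identities}\label{app}

We prove Lemma \ref{lem-id}. Write $u_k=\pd_ku$, and $\ii f=u\times f$ for tangent fields $f$. The operator $\ii$ is an isometry with $\ii^2=-1$, and it commutes with the covariant derivatives. Moreover
\[
J=\ii u_1\cdot u_2,\qquad D_1u_2=D_2u_1,\qquad\tau=D_ku_k,
\]
and
\[
[D_1,D_2]f=(f\cdot u_2)u_1-(f\cdot u_1)u_2=-J\,\ii f.
\]
The first and third formulas in \eqref{alg} follow by expanding. For the second,
\[
2|\sigma|^2=(|u_1|^2-|u_2|^2)^2+4(u_1\cdot u_2)^2=|\na u|^4-4J^2=|\psi^+|^2|\psi^-|^2,
\]
and $|\psi^\mp|^2\le2|\na u|^2$. The commutator formula gives
\[
(D_1+\ii D_2)(D_1-\ii D_2)=D_kD_k-J,
\]
and \eqref{weitz} follows by integration by parts.

Differentiating $\pd_tu+v_ku_k=\tau$ gives
\[
(D_t+v_kD_k)u_j=D_j\tau-(\pd_jv_k)u_k.
\]
Taking the product with $u_j$ proves \eqref{locen}, since $(\na u\odot\na u):\na v=\sigma:\na v$. The same equation yields
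\begin{equation}\label{psieq}
(D_t+v_kD_k)\psi=D_kD_k\psi-J\psi-(\pd_1v_k)u_k-(\pd_2v_k)\,\ii u_k.
\end{equation}
We have
\[
\big((\pd_1v_k)u_k+(\pd_2v_k)\,\ii u_k\big)\cdot(u_1+\ii u_2)=(\na u\odot\na u):\na v-J\,\na\cdot v=\sigma:\na v.
\]
So the product of \eqref{psieq} with $\psi$ is \eqref{bochner}. Next,
\begin{gather*}
\pd_t\psi=D_t\psi-(\psi\cdot\pd_tu)u,\\
\Delta\psi=D_kD_k\psi-2(D_k\psi\cdot u_k)u-(\psi\cdot\tau)u-(\psi\cdot u_k)u_k.
\end{gather*}
Together with \eqref{psieq}, $|\psi|\lesssim|\na u|$ and $|\tau|\lesssim|D\psi|$, these give \eqref{extr}. Finally, the triple product of three tangent vectors vanishes, so
\[
\pd_tJ=\pd_1\big(u\cdot(\pd_tu\times u_2)\big)+\pd_2\big(u\cdot(u_1\times\pd_tu)\big).
\]
This gives \eqref{jac}.

\end{document}
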